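\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\ol{\overline}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\bs{\setminus}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\e{\mathbf{e}}
\def\re{\operatorname{Re}}
\def\inte{\operatorname{int}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\centerline{\bf CLOSED HOLOMORPHIC 1-FORMS WITHOUT ZEROS}
\centerline{\bf WHOSE LEAVES HAVE NO TOP HOMOLOGY}
\vskip 15mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $X$ be a connected Stein manifold of dimension $n$. The kernel of a closed holomorphic 1-form $\omega$ without zeros on $X$ is integrable. Its maximal connected integral hypersurfaces, taken with their manifold topology, are the \emph{leaves} of $\omega$. They need not be closed in $X$.

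Exact forms without zeros were found by Gunning and Narasimhan \cite{GN} for $n=1$ and by Forstneri\v c \cite{For1} for every $n$. Majcen \cite{Maj} proved that each class in $H^1(X,\C)$ contains a closed holomorphic form without zeros. The exact case has since been extended to Stein spaces \cite{For2} and to $n$ independent differentials on parallelizable Stein manifolds \cite{Eq}. These theorems do not control the topology of the leaves. Such control was achieved on the ball of $\C^n$ by Alarc\'on and Forstneri\v c \cite{AF}, who used automorphisms of $\C^n$ to foliate it by complete properly embedded discs.

A leaf is a Stein manifold of dimension $n-1$, so it has no homology above degree $n-1$ \cite{AnFr}. We show that the top group can be removed as well, for all leaves at once and in every cohomology class.

\begin{theorem}\label{main}
Let $X$ be a Stein manifold of dimension $n\ge 2$. Each class in $H^1(X,\C)$ contains a closed holomorphic 1-form without zeros such that every leaf $L$ satisfies
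$$H_k(L,G)=0\quad\textrm{for all } k> n-2 \textrm{ and all abelian groups } G.$$
If $n=2$, the form can be chosen so that every leaf is properly embedded in $X$ and biholomorphic to the unit disc.
\end{theorem}

Both assertions are sharp (Section \ref{examples}). The bound $n-2$ cannot be lowered in any class if $X$ contains a homologically nontrivial $n$-sphere. Properness holds on surfaces even when the periods are dense in $\C$, but in every dimension $n\ge 3$ there are classes for which it is impossible.

Applied to classes with periods in a discrete subgroup $\Gamma\subset\C$, the theorem shows that every continuous map $X\to\C/\Gamma$ is homotopic to a holomorphic submersion whose fibres have no homology above degree $n-2$.

Call a closed holomorphic 1-form without zeros \emph{thin} on an open set $U$ if $H_{n-1}(L,G)=0$ for all $G$ and all leaves $L$ of its restriction to $U$. The first part of Theorem \ref{main} is the case $K=U=\emptyset$ of the following approximation theorem.

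\begin{theorem}\label{approx}
Let $X$ be a Stein manifold of dimension $n\ge2$, let $\theta$ be a closed 1-form on $X$, and let $K\subset X$ be compact and $\cO(X)$-convex. Suppose that $\omega$ is thin on a Stein neighborhood $U$ of $K$ and that $\omega-\theta$ is exact on $U$. Then $K$ has a neighborhood $U'$ with the following property. There are injective holomorphic maps $h\colon U'\to U$, arbitrarily close to the identity, such that $h^*\omega$ extends to a thin form $\wt\omega$ on $X$ with $[\wt\omega]=[\theta]$.
\end{theorem}

The hypothesis is necessary: by Lemma \ref{runge} below, the conclusion forces $\omega$ to be thin on some Stein neighborhood of $K$.

The induction over an exhaustion and the gluing method come from \cite{For1} and \cite{Maj}. The behavior of top homology in Runge pairs is due to Andreotti and Narasimhan \cite{AnNa}, and for curves it is also used in \cite{AF}. The main new step is Lemma \ref{shear}, which shows that a steep shear extends a foliation across a convex cap without creating $(n-1)$-cycles in the leaves. Steep shears themselves are familiar from constructions of Fatou--Bieberbach domains \cite{Sten}, \cite{Glo}.

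\section{Proof of the main theorems}

Here we prove Theorem \ref{approx}. The additional assertion for $n=2$ is proved in Section \ref{surfaces}.

Put $m=n-1$. Apart from $\theta$, a \emph{form} will mean a closed holomorphic 1-form without zeros. Homology has coefficients in an arbitrary abelian group, on which none of our choices will depend. If $\omega$ is a form on $U$, we write $U^\omega$ for the disjoint union of its leaves in $U$. Thus $\omega$ is thin on $U$ exactly when $H_m(U^\omega)=0$. We call $\omega$ \emph{admissible near} a compact set $A$ if $A$ has arbitrarily small Stein neighborhoods on which $\omega$ is thin and $\omega-\theta$ is exact.

Distances in $X$ refer to a fixed Riemannian metric. If a holomorphic map is uniformly close enough to the identity on an open set, then on a given compact subset it is injective and $C^2$-close to the identity, and its image contains that subset. We use this without further mention.

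We need two known results.

\begin{theorem}[Theorem 4.1 in \cite{For1}]\label{split}
Let $A_1,A_2\subset X$ be compact sets such that $A_1\cup A_2$ has a Stein neighborhood basis and $\ol{A_1\bs A_2}\cap\ol{A_2\bs A_1}=\emptyset$. Fix a neighborhood $\wt C$ of $A_1\cap A_2$. Every injective holomorphic map $\gamma\colon\wt C\to X$ close enough to the identity can be written as $\gamma=\beta\circ\alpha^{-1}$ near $A_1\cap A_2$, with $\alpha$ and $\beta$ injective and holomorphic near $A_1$ and $A_2$, respectively. The three neighborhoods do not depend on $\gamma$, and $\alpha,\beta$ tend uniformly to the identity when $\gamma$ does.
\end{theorem}

\begin{theorem}[Theorem 2 in \cite{Maj}]\label{majcen}
Let $\omega$ be a form near a compact $\cO(X)$-convex set $A$, with $\omega-\theta$ exact. There are injective holomorphic maps $h$ near $A$, arbitrarily close to the identity on $A$, such that $h^*\omega$ extends to a form on $X$ in the class $[\theta]$.
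\end{theorem}

The next two lemmas are standard; compare \cite{AnNa} and \cite[Lemma 5.1]{For1}.

\begin{lemma}\label{runge}
{\rm (i)} Let $\phi$ be a continuous plurisubharmonic function on an $m$-dimensional Stein manifold $L$. Then $H_k(L)=0$ for $k>m$, and the map $H_m(\{\phi<0\})\to H_m(L)$ is injective.

{\rm (ii)} The leaves of a form $\omega$ on a Stein open set $U$ are Stein. Consequently $H_m(\{\phi<0\}^\omega)\to H_m(U^\omega)$ is injective for every continuous plurisubharmonic function $\phi$ on $U$.
\end{lemma}

\begin{proof}
(i) The $\cO(L)$-hull of a compact subset of $\{\phi<0\}$ lies in $\{\phi<0\}$. The subset is therefore contained in a regular sublevel set $L_0\subset\{\phi<0\}$ of a strongly plurisubharmonic Morse exhaustion of $L$. All Morse indices are at most $m$. Hence $H_k(L)=0$ for $k>m$, and $H_{m+1}(L,L_0)=0$, which gives the injectivity.

(ii) We may assume $U$ connected. The covering of $U$ defined by the kernel of the period homomorphism is Stein \cite{Stein}, and $\omega$ has a primitive on it. Each leaf lifts biholomorphically to a component of a fibre of this primitive.
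\end{proof}

\begin{lemma}\label{flow}
Let $\omega$ be a form on a Stein open set $U$ and let $U_0\Subset U$. If $v\in\cO(U)$ is close enough to zero, then $\omega+dv=\kappa^*\omega$ on $U_0$ for a holomorphic map $\kappa$ which tends to the identity as $v\to0$. If $\omega=df$, then $f\circ\kappa=f+v$.
\end{lemma}

\begin{proof}
Cartan's Theorem B gives a holomorphic vector field $\xi$ with $\omega(\xi)=1$. Its local flow $\xi^\zeta$ satisfies $f\circ\xi^\zeta=f+\zeta$ for each local primitive $f$. Take $\kappa(x)=\xi^{v(x)}(x)$.
\end{proof}

\subsection{The noncritical case}

\begin{proposition}\label{noncrit}
Let $\tau$ be a smooth strongly plurisubharmonic function on an open subset of $X$, and let $a<b$. Assume that $\{\tau\le b\}$ is compact and that $d\tau\ne0$ on $\{a\le\tau\le b\}$. Let $K\subset\{\tau<a\}$ be compact. If $\omega$ is admissible near $\{\tau\le a\}$, there is a form $\omega'$, admissible near $\{\tau\le b\}$, such that $\omega'=h^*\omega$ near $K$, with $h$ holomorphic and as close to the identity on $K$ as desired.
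\end{proposition}

We begin with a model in $\C^n$. Write $x=(y,z)$ with $z=(z_1,\ldots,z_m)$, and let $\e$ be the unit vector in the $z_1$-direction. For $M>0$ put
$$s(x)=\exp(My),\qquad \Phi(x)=x+s(x)\e.$$
The map $\Phi$ is an automorphism of $\C^n$. We shall compose it with polynomials
\begin{equation}\label{poly}
g=a_0(y^d+z_1^d+\cdots+z_m^d)+\textrm{terms of lower degree},\qquad a_0\ne0,\ d\ge2.
\end{equation}
Such a polynomial has finitely many critical points, and the map $(y,\partial g/\partial z)$ has finite fibres. If $n=2$, the map $(y,g)$ has finite fibres too.

\begin{lemma}\label{shear}
Let $B\Subset B'\Subset\C^n$ be convex open sets with $B^-=B\cap\{\re y<-2\}$ nonempty. Let $V$ be a bounded open neighborhood of $C=\ol{B'}\cap\{\re y\le0\}$. Let $g$ be as in \eqref{poly}, without critical points on $C\cup\{\re y=0\}$. Put $F=g\circ\Phi$ and $N=B'\cap\Phi^{-1}(V)$. For all large $M$ the following hold.
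\begin{enumerate}
\item[(a)] $F$ has no critical points on $\ol{B'}$, and $B^-\subset N$.
\item[(b)] For every $c\in\C$, with $Z=F^{-1}(c)\cap B'$, the map
$$H_m(Z\cap B,Z\cap B^-)\to H_m(Z,Z\cap N)$$
is zero.
\item[(c)] If $n=2$, every leaf of $dF$ in $B'$ which meets $B^-$ lies in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The critical points of $F$ are the points $p-s(p)\e$, where $p$ is a critical point of $g$. As $M\to\infty$, such a point tends to infinity if $\re y(p)>0$, and to $p\notin\ol{B'}$ if $\re y(p)<0$. Moreover $\Phi\to id$ uniformly on $B^-\subset C$. This proves (a).

\medskip\noindent\emph{Step 1: large values of $F$.}
Choose $R$ so that all coordinates have modulus less than $R$ on $\ol{B'}$, and let $\Pi=\{|y|<R+1,\ |z_j|<R\}$. By Rouch\'e's theorem there is $c_*>\sup_V|g|$, independent of $M$, with the following property. For $|c|>c_*$ and $x$ near $\ol\Pi$, the polynomial $\zeta\mapsto g(x+\zeta\e)-c$ has $d$ simple roots $\zeta_j\exp\ell_j(x)$, where $a_0\zeta_j^d=c$ and the $\ell_j$ are holomorphic with $|\ell_j|<1$. So $F^{-1}(c)\cap\Pi$ is a finite disjoint union of the closed sets
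$$\{x\in\Pi\colon My=w+\ell_j(x)\},\qquad \exp w=\zeta_j.$$
If such a set meets $B$, then $|w|<MR+1$. For $M>2$, Rouch\'e's theorem on the circle $|y|=R+1$ then shows that it is a graph over the $z$-polydisc. As $B$ is convex, Lemma \ref{runge}(i) gives $H_m(Z\cap B)=0$. Since $Z$ misses $N\supset B^-$, this proves (b) for $|c|>c_*$.

\medskip\noindent\emph{Step 2: short paths.}
From now on $x$ denotes a point of $\ol{B'}\cap\{|F|\le c_*\}$. By \eqref{poly} we have $|s(x)|\le R_1$ with $R_1>1$ independent of $M$. Hence $\Phi(x)$ lies in a compact set $Y$ independent of $M$.

Let $C_r$ be the closed $r$-neighborhood of $C$. Fix $r\in(0,1/2)$ with $C_{4r}\subset V$. Since $dg\neq0$ on $\{\re y=0\}$, we can also require the following: whenever $p\in Y$ and $|\re y(p)|\le r$, the ball $\mathbb B(p,r)$ lies in an open set $O_p$ on which $g$ is one component of a biholomorphism onto a polydisc.

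If $|s(x)|<r/2$, then $x\in C$ and $\Phi(x)\in C_{r/2}$. Thus
\begin{equation}\label{wall}
\Phi(x)\notin C_{r/2}\quad\Longrightarrow\quad r/2\le|s(x)|\le R_1\ \textrm{ and }\ \re y=O(1/M).
\end{equation}

Let $q$ be a polynomial map such that $(y,q)$ has finite fibres. There is $\delta>0$ such that a connected subset of $Y$ has diameter less than $r$ as soon as $(y,q)$ maps it into a closed ball of radius $3\delta$. Otherwise a Hausdorff limit would be a nontrivial continuum in a fibre. We claim that the following holds for large $M$.

\begin{quote}
$(*)$ Consider a path in $\ol{B'}\cap\{|F|\le c_*\}$ which starts at a point $x_0$ with $p=\Phi(x_0)\notin V$. Suppose that $|q(\Phi(x))-q(p)|\le2\delta$ at each point $x$ of the path with $\Phi(x)\notin C_r$. Then $\Phi$ maps the path into $\mathbb B(p,r)$.
\end{quote}

Take an initial arc on which $|\Phi(x)-p|\le r$. On it $\Phi(x)\notin C_r$. By \eqref{wall} and the compactness of $\ol{B'}$ we get $x\in C_r$ for large $M$, and hence $p-s(x)\e\in C_{2r}$. So $s$ stays in the set $\{\zeta\colon p-\zeta\e\in C_{2r}\}$, which is convex and does not contain $0$. The argument of $s$ therefore varies by at most $\pi$ along the arc. By \eqref{wall}, $y$ varies by at most $(\pi+\log(2R_1/r))/M<\delta$. The image of the arc thus has diameter less than $r$ and cannot reach the boundary of $\mathbb B(p,r)$. This proves $(*)$.

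For large $M$ we have $\Phi(B^-)\subset C_{r/2}$, and this set misses $\mathbb B(p,r)$ when $p\notin V$. So for $n=2$, assertion (c) follows from $(*)$ with $q=g$.

\medskip\noindent\emph{Step 3: the tangencies.}
From now on $n\ge2$ is arbitrary, $q=\partial g/\partial z$, and $|c|\le c_*$. Choose a smooth convex function $\nu$ on $\C^n$, negative on $C_{r/2}$ and positive outside $\inte C_r$. The function
$$\sigma(p)=|q(p)|^2\exp(k\nu(p))+\eps|p|^2$$
is smooth and strongly plurisubharmonic. We fix $\eps>0$ small and $k$ large, independently of $M$, so that
\begin{equation}\label{sigma}
\sigma<1 \textrm{ on } C_{r/2}\cup(Y\cap\{q=0\}),\qquad
Y\cap\{\sigma<2\}\subset C_r\cup\{|q|\le\delta\}.
\end{equation}
Put $O=Z\cap\{\sigma\circ\Phi<2\}$. Let $O'$ be a component of $O$ which is not contained in $N$. By $(*)$ and \eqref{wall}, $\Phi(O')\subset\mathbb B(p,r)\subset O_p$ for some $p\notin V$. In particular $O'$ misses $B^-$. It lies in the intersection of the convex set $B'$ with $F^{-1}(c)\cap\Phi^{-1}(O_p)$, and the latter manifold is biholomorphic to a polydisc. By Lemma \ref{runge}(i), every $m$-cycle in $O'$ bounds in $Z$.

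\medskip\noindent\emph{Step 4: an index estimate.}
Choose a smooth function $\chi\ge0$ on $\C^n$ with positive definite real Hessian, such that $\chi<1$ on $\ol B$ and $\chi>3$ outside $B'$. Fix $\eta\in(0,1)$ with $\eta\sigma<1$ on $Y$ and $\eta\chi<1/2$ on $\ol{B'}$. We claim that the following holds for large $M$ and all $|c|\le c_*$.

\begin{quote}
$(**)$ Let $\eta\le t\le1/\eta$. At every critical point $x$ of $(\chi+t\,\sigma\circ\Phi)|_Z$ with $\sigma(\Phi(x))\ge1$, the Hessian has at least $m+1$ positive eigenvalues.
\end{quote}

Suppose that this fails for sequences $M_j\to\infty$, $c_j$, $t_j$ and $x_j$. Let $y_j$ and $s_j$ be the values of $y$ and $s$ at $x_j$. By \eqref{wall} and \eqref{sigma} we may assume that $c_j\to c$, $t_j\to t$, $s_j\to s_0\ne0$, and $\Phi(x_j)\to(y_0,w_0)$, where $q(y_0,w_0)\ne0$. Parametrize a neighborhood of $x_j$ by
$$y=y_j+M_j^{-1}\log(s/s_j),\qquad z=w-s\e,$$
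with $(s,w)$ in a fixed neighborhood of $(s_0,w_0)$. In these coordinates $F$ and $\chi+t_j\,\sigma\circ\Phi$ converge, with all derivatives, to
$$g(y_0,w)\qquad\textrm{and}\qquad u(s,w)=\chi(y_0,w-s\e)+t\sigma(y_0,w).$$
Since $q(y_0,w_0)\ne0$, the fibres converge smoothly near $(s_0,w_0)$ to $\C\times\Sigma$, where $\Sigma=\{w\colon g(y_0,w)=c\}$ is smooth of dimension $m-1$. The point $(s_0,w_0)$ is critical for $u|_{\C\times\Sigma}$.

For $w$ near $w_0$, the strongly convex function $s\mapsto\chi(y_0,w-s\e)$ has a unique minimum point $s_1(w)$. It depends smoothly on $w$, and $s_1(w_0)=s_0$. The minimum value $\chi_1(w)$ is a smooth convex function of $w$. In the coordinates $(s-s_1(w),w)$, the Hessian of $u|_{\C\times\Sigma}$ is the direct sum of a positive definite form on $\C$ and the Hessian of $(\chi_1+t\sigma(y_0,\cdot))|_\Sigma$. The last function is strongly plurisubharmonic, so its Hessian has at least $m-1$ positive eigenvalues. This gives $m+1$ positive eigenvalues in all. They persist for large $j$, a contradiction.

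\medskip\noindent\emph{Step 5: proof of (b).}
On $Z$ consider the functions
$$\phi=\sigma\circ\Phi+\eta\chi,\qquad \psi=\chi+\eta\,\sigma\circ\Phi.$$
For a regular value $b\in(2,3)$ of $\psi$, the set $Z_1=\{\psi\le b\}$ is a compact $2m$-manifold with boundary which contains $Z\cap B$. For $\mu\ge0$, the function $\phi+\mu\psi$ is a positive multiple of one of the functions in $(**)$. Moreover $\phi\ge3/2$ implies $\sigma\circ\Phi\ge1$.

We use Morse theory on manifolds with boundary \cite{Bra}. A sublevel set of $\phi|_{Z_1}$ acquires a cell only at an interior critical point, or at a boundary point where $d(\phi+\mu\psi)=0$ for some $\mu>0$. The dimension of the cell is the index of the Hessian of $\phi$ in the first case. In the second case it is the index of the Hessian of $\phi+\mu\psi$ restricted to the tangent space of the boundary. By $(**)$ these indices are at most $m-1$ on $\{\phi\ge3/2\}$. By compactness, the bound survives a $C^2$-small perturbation of $\phi$ to a Morse function $\phi'$ with regular value $7/4$. Hence $Z_0=Z_1\cap\{\phi'\le7/4\}$ satisfies
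$$H_m(Z_1,Z_0)=0,\qquad Z\cap B^-\subset Z_0\subset O.$$

A relative $m$-cycle of $(Z\cap B,Z\cap B^-)$ therefore differs by a boundary in $Z$ from a chain in $O$. The boundary of this chain still lies in $B^-$. So its part in each component $O'\not\subset N$ is a cycle, which bounds in $Z$ by Step 3. The remaining part lies in $N$.
\end{proof}

We now transfer the model to $X$. Let $\rho$ be smooth and strongly plurisubharmonic on an open subset of $X$, with $\{\rho\le t\}$ compact for small $t>0$. Put $D=\{\rho\le0\}$ and $D_t=\{\rho<t\}$. A \emph{cap chart} for $\rho$ is a coordinate domain $Q$, identified with a bounded convex domain in $\C^n$, such that
\begin{enumerate}
\item[(1)] the coordinates extend to a neighborhood of $\ol Q$ on which $\rho$ is strongly convex;
\item[(2)] $\rho>0$ on $bQ\cap\{\re y\ge-7\}$, and $\rho<0$ somewhere on $Q\cap\{\re y=-3\}$.
\end{enumerate}
These conditions are stable under $C^2$-small changes of $\rho$. We write $Q^+=Q\cap\{\re y>0\}$.

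\begin{lemma}\label{cap}
Let $Q$ be a cap chart, and let $A$ and $K$ be compact sets with $D\bs Q^+\subset A\subset D$ and $K\subset D\bs Q$. If $\omega$ is admissible near $A$, there is a form $\omega'$, admissible near $D$, such that $\omega'=\alpha^*\omega$ near $K$, with $\alpha$ as close to the identity as desired.
\end{lemma}

\begin{proof}
Extend $\rho|_{\ol Q}$ to a convex function on $\C^n$, still called $\rho$. For small $t_0>0$ the convex set $\{\rho\le t_0,\ \re y\ge-7\}\subset\C^n$ meets $Q$ but not $bQ$, so it lies in $Q$. Define a continuous plurisubharmonic function $\lambda$ on $D_{t_0}$ by $\lambda=\max(\re y,-7)$ in $Q$ and $\lambda=-7$ elsewhere.

Choose a Stein neighborhood $U\subset D_{t_0}$ of $A$ on which $\omega$ is thin and $\omega-\theta$ is exact. Fix $t>0$ with $8t<t_0$ and $\{\rho\le8t,\ \lambda\le2t\}\subset U$. Put
\begin{gather*}
\Omega=\{\rho<5t,\ \lambda<t\},\\
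B=\{\rho<2t,\ \lambda>-4\},\qquad B'=\{\rho<3t,\ \lambda>-5\}.
\end{gather*}
The sets $B$ and $B'$ are convex subsets of $Q$, and $\omega$ is thin on $\Omega$ by Lemma \ref{runge}. Choose a neighborhood $V\Subset\Omega\cap\{\lambda>-6\}$ of $\ol{B'}\cap\{\re y\le0\}$.

\medskip\noindent\emph{Construction of $\omega'$.}
On the convex set $P=\{\rho<8t,\ -7<\lambda<2t\}$ write $\omega=df$. Approximate $f$ on compact subsets of $P$ by a polynomial. After adding small terms of higher degree and translating slightly in $y$, we obtain a polynomial $g$ as in \eqref{poly} without critical points on $\{\re y=0\}$. By Lemma \ref{flow}, $g=f\circ\kappa$ with $\kappa$ close to the identity on as large a compact subset of $P$ as we wish.

Now take $M$ large and apply Lemma \ref{shear}. Part (a), applied also to a larger convex set, shows that $F=g\circ\Phi$ has no critical points on $\{\rho\le7t,\ \lambda\ge-13/2\}$. The map $\gamma=\Phi^{-1}\circ\kappa^{-1}$ satisfies $F\circ\gamma=f$. Put
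$$A_1=\{\rho\le6t,\ \lambda\le-1\},\qquad A_2=\{\rho\le6t,\ \lambda\ge-6\}.$$
On a fixed neighborhood of $A_1\cap A_2$ the map $\gamma$ is as close to the identity as we wish. Theorem \ref{split} gives $\gamma=\beta\circ\alpha^{-1}$, and we define a form on $D_{6t}$ by
$$\omega'=\begin{cases}\alpha^*\omega&\textrm{where }\lambda<-1,\\ d(F\circ\beta)&\textrm{where }\lambda>-6.\end{cases}$$
The form $\omega'-\theta$ is exact on the first piece because $\alpha$ is homotopic to the inclusion, and on the second because that piece is convex. The two pieces have convex intersection, so $\omega'-\theta$ is exact.

\medskip\noindent\emph{Comparison with the old leaves.}
Define $\wt\rho$ on $\Omega$ to be $\rho$ where $\lambda\le-4$ and $\rho\circ\gamma$ where $\lambda\ge-3$, interpolating in between with a fixed cutoff function. On the interpolation region $\rho\circ\gamma$ is $C^2$-close to $\rho$. Hence $\wt\rho$ is plurisubharmonic, and by Lemma \ref{runge} the form $\omega$ is thin on
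$$W=\{x\in\Omega\colon\wt\rho(x)<4t\}.$$
Since $\Phi$ preserves $y$, the map $\gamma$ sends $W\cap\{\lambda>-3\}$ into $\{\rho<4t,\ \re y>-4\}$, where $\beta^{-1}$ is defined. So
$$\iota=\alpha^{-1}\ \textrm{ where }\lambda<-2,\qquad \iota=\beta^{-1}\circ\gamma\ \textrm{ where }\lambda>-3$$
defines a holomorphic map $\iota\colon W\to D_{6t}$ with $\iota^*\omega'=\omega$.

In the other direction, let $N$ be as in Lemma \ref{shear} and put
$$N'=\bigl(D_t\cap\{\lambda<-5/2\}\bigr)\cup\beta^{-1}(N).$$
Define $\Theta=\alpha$ on the first set and $\Theta=\kappa\circ\Phi\circ\beta=\gamma^{-1}\circ\beta$ on the second. The definitions agree on the intersection, and $\Theta^*\omega=\omega'$.

We check that $\Theta(N')\subset W$. On the first set this holds because $\wt\rho$ is close to $\rho$ where $\lambda\le-2$. On the second set $\Theta$ takes values in $\kappa(V)\subset\Omega$. At these values $\rho\circ\gamma<3t$, and $\wt\rho$ is equal or close to $\rho\circ\gamma$. Moreover $\iota\circ\Theta=id$. The inclusion $N'\subset D_{6t}$ thus factors through $W$, and therefore
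\begin{equation}\label{zero}
H_m((N')^{\omega'})\to H_m(D_{6t}^{\omega'})\quad\textrm{is zero}.
\end{equation}

\medskip\noindent\emph{Thinness.}
Subdivide an $m$-cycle in $D_t^{\omega'}$ as $\Gamma_1+\Gamma_2$, with $\Gamma_1$ in $\{\lambda<-5/2\}$ and $\Gamma_2$ in $\{\lambda>-3\}$. The chain $\beta_*\Gamma_2$ lies in finitely many fibres of $F|_B$, and its boundary lies in $B^-$. By Lemma \ref{shear}(b) it differs by a leafwise boundary in $B'$ from a chain in $N$. So our cycle is homologous in $D_{6t}^{\omega'}$ to a cycle in $(N')^{\omega'}$, and by \eqref{zero} it bounds in $D_{6t}^{\omega'}$. Lemma \ref{runge} now shows that $\omega'$ is thin on $D_{t'}$ for all $t'\in(0,t]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{noncrit}]
Shrink the domain of $\tau$ so that slightly larger sublevel sets are compact as well. Let $c\in[a,b]$ and $\tau(p)=c$. Using the Levi polynomial as a coordinate $y_0$ centered at $p$, we get
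$$\tau=c+\re y_0+\textrm{a positive definite Hermitian form}+O(|x|^3).$$
For small $\eta>0$, a small ball about $p$ with first coordinate $y=1+y_0/\eta$ is a cap chart $Q$ for $\tau-c$. It is disjoint from $K$, and $p\in Q^+$.

Cover $\{\tau=c\}$ by finitely many such sets $Q_1^+,\ldots,Q_l^+$. Choose smooth functions $\chi_i\ge0$ with compact support in $Q_i^+$, whose sum equals $1$ near $\{\tau=c\}$. If $c'<c''$ are close to $c$, then
$$\rho_j=\tau-c'-(c''-c')(\chi_1+\cdots+\chi_j)$$
is strongly plurisubharmonic, and $Q_j$ is a cap chart for it. The sets $\{\rho_j\le0\}$ increase from $\{\tau\le c'\}$ to $\{\tau\le c''\}$, and the $j$-th increment lies in $Q_j^+$. By the compactness of $[a,b]$, finitely many applications of Lemma \ref{cap} lead from $\{\tau\le a\}$ to $\{\tau\le b\}$. We make them with a compact neighborhood of $K$ in place of $K$, and let $h$ be the composition of the maps $\alpha$.
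\end{proof}

\subsection{The critical case}\label{critical}

Let $\rho$ be a strongly plurisubharmonic Morse exhaustion of $X$ with one critical point on each critical level. After a small perturbation, $\rho$ has the quadratic normal form used in \cite[Section 6]{For1} near each critical point. Let $p$ be a critical point of index $k$, say with $\rho(p)=0$, and let $K\subset\{\rho<0\}$ be compact. Take $a>0$ small, with $K\subset\{\rho<-a\}$. We show that the conclusion of Proposition \ref{noncrit} holds for the passage from $\{\rho\le-a\}$ to $\{\rho\le a\}$.

If $k=0$, the component of $\{\rho<3a\}$ containing $p$ is convex in local coordinates. On it we take the differential of a coordinate function, which has convex leaves. On the other components we use Proposition \ref{noncrit}.

Let $k\ge1$. The core of the handle at $p$ is a closed $k$-ball $E$, which lies in $\R^n\subset\C^n$ in suitable holomorphic coordinates. Lemma 6.7 in \cite{For1} provides $a'\in(0,a)$ and a smooth strongly plurisubharmonic function $\tau$ on $X'=\{\rho<3a\}$, without critical values in $(0,3a)$, such that
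\begin{gather*}
\{\rho\le-a\}\cup E\subset\{\tau\le0\}\subset\{\rho\le-a'\}\cup E,\\
\{\rho\le a\}\subset\{\tau\le2a\}\Subset X'.
\end{gather*}
By Proposition \ref{noncrit} we may assume that $\omega$ is admissible near $\{\rho\le-a'/2\}$. Theorem \ref{majcen} gives a form $\omega_1$ on $X$ in the class $[\theta]$, equal to $h_1^*\omega$ near this set. Let $P\Subset X'$ be a convex coordinate neighborhood of $E$, and write $\omega_1=df$ on $P$.

\medskip\noindent\emph{General position.}
Embed $X$ in a Euclidean space, and let $v$ range over the holomorphic polynomials of degree at most two. We claim that for almost all $v$, every fibre of $F=f+v$ on $P\cap\R^n$ has dimension at most $n-2$.

Write $F=F_1+iF_2$ on $\R^n$, and form the Jacobian determinants
$$J=\frac{\partial(F_1,F_2)}{\partial(x_1,x_2)},\qquad J'=\frac{\partial(F_1,J)}{\partial(x_1,x_2)}.$$
If $F$ is constant on a piece of a real hypersurface, then $J$ vanishes on that piece, and hence so does $J'$. As a polynomial in the 2-jet of $F$, the determinant $J$ is irreducible. It does not divide $J'$, as the jet of $x_1+ix_2^2$ at the origin shows. So $\{J=J'=0\}$ has codimension at least two in the jet space. The functions $v$ realize all 2-jets at each point. By Sard's theorem, for almost all $v$ the locus $\{J=J'=0\}$ in $P\cap\R^n$ is a countable union of manifolds of dimension at most $n-2$. This proves the claim.

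Fix such a $v$, close to zero. By Lemma \ref{flow}, $\omega'=\omega_1+dv$ is a form on $X'$, and $\omega'=h^*\omega$ on $\{\rho<-2a'/3\}$ with $h$ close to the identity. Thus $\omega'$ is thin on the neighborhood $U=h^{-1}(\{\rho<-3a'/4\})$ of $\{\rho\le-a'\}$. Fix a smaller open neighborhood $U_0\Subset U$ of $\{\rho\le-a'\}$.

\medskip\noindent\emph{Thinness near the handle.}
Put $Z_c=F^{-1}(c)\subset P$. We claim that $E$ has an open neighborhood $T\Subset P$ such that
\begin{equation}\label{handle}
H_m(Z_c\cap T,Z_c\cap T\cap U_0)\to H_m(Z_c,Z_c\cap U)\quad\textrm{is zero for all } c.
\end{equation}

For $b\in F(E)$, the compact semianalytic set $E_b=E\cap Z_b$ is a finite polyhedron \cite{Loj} of dimension at most $m-1$. Choose a subpolyhedron $E_b'\subset U$ which is a neighborhood of $E_b\cap\ol{U_0}$ in $E_b$. Let $\pi$ retract a neighborhood of $E_b$ in $P$ onto $E_b$, and let $\xi^\zeta$ be the flow of a holomorphic vector field with $\omega'(\xi)=1$. The map
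$$x\mapsto\xi^{F(x)-b}(\pi(x))$$
preserves $F$ and fixes $E_b$. On a small neighborhood $T_b$ of $E_b$ it is joined to the identity by short geodesics in the fibres of $F$. Hence, for every $c$, the inclusion of pairs
$$(Z_c\cap T_b,Z_c\cap T_b\cap U_0)\to(Z_c,Z_c\cap U)$$
factors up to homotopy through $(E_b,E_b')$, and $H_m(E_b,E_b')=0$. All points close enough to $E$ at which $F$ is close enough to $b$ lie in $T_b$. Since $F(E)$ is compact, for small $T$ each set $Z_c\cap T$ lies in one of the sets $T_b$. This proves \eqref{handle}.

For small $t>0$ we have $\{\tau<t\}\subset U_0\cup T$. Subdivide an $m$-cycle in $\{\tau<t\}^{\omega'}$ into a chain in $U_0$ and a chain in $T$. By \eqref{handle} it is homologous in $(X')^{\omega'}$ to a cycle in $U^{\omega'}$, and that cycle bounds. By Lemma \ref{runge}, $\omega'$ is thin on $\{\tau<t\}$, and so it is admissible near $\{\tau\le t/2\}$. Proposition \ref{noncrit} now takes us to $\{\tau\le2a\}$. By Lemma \ref{runge}, the resulting form is admissible near $\{\rho\le a\}$.

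\subsection{Conclusion}\label{conclusion}

Let $K$, $U$ and $\omega$ be as in Theorem \ref{approx}. Choose $\rho$ as in Subsection \ref{critical} and regular values $c_0<c_1<\cdots$ tending to infinity. Put $K_j=\{\rho\le c_j\}$. Since $K$ is $\cO(X)$-convex, we can arrange that $K\subset\inte K_0$ and $K_2\subset U$. By Lemma \ref{runge}, $\omega_0=\omega$ is admissible near $K_2$.

The two preceding subsections inductively give forms $\omega_j$, admissible near $K_{j+2}$, such that $\omega_{j+1}=h_j^*\omega_j$ near $K_{j+1}$. The map $h_j$ is $\eps_j$-close to the identity on $K_{j+1}$, and $\eps_j>0$ may be chosen after $h_0,\ldots,h_{j-1}$. If the $\eps_j$ decrease fast enough, the limits
$$\Psi_j=\lim_{k\to\infty}h_j\circ h_{j+1}\circ\cdots\circ h_k$$
exist uniformly on fixed neighborhoods of $K_j$ and are as close to the identity there as we wish. In particular we may assume that $\Psi_j$ is injective on $K_j$ and that
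$$\Psi_j(K_i)\subset\inte K_{i+1}\ \ (i\le j),\qquad \Psi_j(\inte K_j)\supset K_{j-1}\ \ (j\ge1).$$
Since $\Psi_j=h_j\circ\Psi_{j+1}$, the forms $\Psi_j^*\omega_j$ on $\inte K_j$ fit together to a form $\wt\omega$ on $X$. It has the periods of $\theta$, because each $\Psi_j$ is homotopic to the inclusion.

An $m$-cycle in a leaf of $\wt\omega$ lies in some $K_{j-2}$. Its image under $\Psi_j$ lies in $\inte K_{j-1}$, where $\omega_j$ is thin by Lemma \ref{runge}. Applying $\Psi_j^{-1}$ to a bounding chain shows that the cycle bounds in its leaf. So $\wt\omega$ is thin on $X$. This proves Theorem \ref{approx} with $U'=\inte K_0$ and $h=\Psi_0$. The leaves have no homology above degree $m$ by Lemma \ref{runge}, so the first part of Theorem \ref{main} follows. \qed

\section{Stein surfaces}\label{surfaces}

We now prove the second part of Theorem \ref{main}. Let $n=2$, and carry out the construction starting from the empty set. A leaf $L$ in an open set $U$ is properly embedded in $U$ exactly when each point of $U$ has a neighborhood on which a primitive takes only finitely many values on $L$. We then call $L$ \emph{proper}.

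Each step of the construction passes from a form $\omega$ on an open set $U_1\Subset X$ to a form $\omega'$ on an open set $U_2\Subset X$, with $\omega'=h^*\omega$ near a compact set $K$.

\begin{lemma}\label{track}
If all leaves of $\omega$ in $U_1$ are proper, the step can be made so that
\begin{enumerate}
\item[(i)] all leaves of $\omega'$ in $U_2$ are proper;
\item[(ii)] $h$ extends to a holomorphic map $\Theta\colon S\to U_1$ with $\Theta^*\omega=\omega'$, where $S\supset K$ is an open union of leaves of $\omega'$ in $U_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
These properties survive shrinking $U_2$ and composing steps. Adding a component at a minimum of $\rho$ preserves them too. Two steps remain.

In Lemma \ref{cap} choose $U\subset U_1$ and put $U_2=D_t$. Let $S$ be the union of the leaves in $D_t$ which meet $\{\lambda<-3\}$. A point $x\in S$ with $\lambda(x)\ge-3$ is joined to $\{\lambda=-3\}$ by a leafwise path in $\{\lambda\ge-3\}$. Lemma \ref{shear}(c) gives $\beta(x)\in N$. Hence $S\subset N'$, and the map $\Theta$ of that proof satisfies (ii).

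A leaf outside $S$ lies in $\{\lambda\ge-3\}$, and $F\circ\beta$ is constant on it, so it is proper. A leaf $L\subset S$ is mapped by $\Theta$ into a proper leaf $L_0$ of $\omega$. Where $\lambda<-5/2$, the leaf $L$ is proper because $\Theta=\alpha$. On $L\cap\{\lambda>-3\}$ we have $F\circ\beta=f\circ\Theta$, and $f$ takes finitely many values on $L_0\cap\kappa(\ol V)$. This proves (i).

In Subsection \ref{critical} the fibres of $F|_E$ are finite, since $n=2$. By the Hausdorff limit argument used before, if $T$ is small then every connected subset of $T$ on which $F$ is constant has small diameter. Put $U_2=\{\tau<t\}\subset U_0\cup T$. A leaf in $U_2$ which meets $U_0$ then stays in a compact subset of $U$, where $\omega'=h^*\omega$. Every other leaf lies in $T\Subset P$, and $F$ is constant on it. This gives (i), and also (ii) with $S$ the union of the leaves meeting $U_0$.
\end{proof}

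We return to Subsection \ref{conclusion}. By Lemma \ref{track}, $\omega_j$ has proper leaves in a neighborhood $X_j\Subset X$ of $K_{j+2}$. Moreover $h_j$ extends to a map $\Theta_j$ into $X_j$, which is defined on all leaves in $X_{j+1}$ that meet $K_{j+1}$ and sends leaves into leaves.

Let $L$ be a leaf of $\wt\omega$, let $x_0\in L$, and take any $j$ with $x_0\in\inte K_j$. For $k>j$ let $L_k$ be the leaf through $x_0$ in $\inte K_k$. These leaves increase to $L$. All points $\Psi_i(x_0)$ with $i\ge j$ lie in $K_{j+1}$. Hence the composition
$$\Theta_j\circ\cdots\circ\Theta_{k-1}\circ\Psi_k$$
is defined on $L_k$. These compositions agree for different $k$. They define a holomorphic map from $L$ into a single leaf of $\omega_j$ in $X_j$, and this map equals $\Psi_j$ on $L\cap\inte K_j$.

That leaf of $\omega_j$ is proper, so $L$ satisfies the finiteness condition at each point of $\inte K_j$. As $j$ can be arbitrarily large, $L$ is proper. The map $L\to X_j\Subset X$ is nonconstant, so $L$ carries a nonconstant bounded holomorphic function. Finally, $L$ is an open Riemann surface with $H_1(L,\Z)=0$, hence simply connected. It is therefore biholomorphic to the disc. This completes the proof of Theorem \ref{main}. \qed

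\section{Examples}\label{examples}

We first show that the degree $n-2$ is optimal.

\begin{proposition}
Let $\omega$ be a form on a Stein manifold $X$ of dimension $n\ge2$, and let $\wh X$ be the covering defined by the kernel of its period homomorphism. If $H_n(\wh X,G)\ne0$, then some leaf $L$ has $H_k(L,G)\ne0$ for some $k\ge n-2$.
\end{proposition}

\begin{proof}
Let $F\colon\wh X\to\C$ be a primitive. The components of its fibres are copies of leaves. If the conclusion fails, Poincar\'e duality gives $H_c^i(F^{-1}(c),G)=0$ for all $i\le n$ and all $c$. These groups are the stalks of the sheaves $R^iF_!G$. The Leray spectral sequence with compact supports then gives $H_c^n(\wh X,G)=0$. By duality $H_n(\wh X,G)=0$.
\end{proof}

A map $S^n\to X$ lifts to every covering. If it is nontrivial in homology, the proposition therefore applies to every class in $H^1(X,\C)$. The simplest example is the quadric $\{uv+z_1^2+\cdots+z_{n-1}^2=1\}$, which is homotopy equivalent to $S^n$. The form $du$ attains the bound there: the fibre $\{u=0\}$ is homotopy equivalent to $S^{n-2}$, and the other fibres are contractible.

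Next we show that properness of the leaves in all classes is special to surfaces.

\begin{proposition}
Let $n\ge3$ and $X=(\C^*)^3\times\C^{n-3}$. Every form on $X$ with periods $1$, $i$, $\sqrt2$ on the three coordinate circles has a leaf which is not properly embedded.
\end{proposition}

\begin{proof}
Let $F$ be a primitive on the universal covering. Restrict it to the space $\R^3$ which covers the unit torus $\R^3/\Z^3\subset X$. There $F-(x_1+ix_2+\sqrt2\,x_3)$ is periodic, hence bounded. So $F$ maps the plane $\{x_3=0\}$ properly to $\C$ with degree one. For generic $c$, the set $F^{-1}(c)\cap\R^3$ is a smooth curve with intersection number $\pm1$ with this plane. Compact components contribute zero, so there is a noncompact component.

This component is a closed subset of a leaf $\wh L$ in the covering. The periods are linearly independent over $\Z$, so $\wh L$ projects biholomorphically onto a leaf $L$ in $X$. Thus a closed noncompact subset of $L$ lies in the compact torus.
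\end{proof}

\begin{remark}\rm
For $n\ge3$, Theorem \ref{main} is a statement about homology. We do not prove that the leaves are homotopy equivalent to $(n-2)$-dimensional complexes. We also leave open whether the bound can be lowered when $X$ has small homotopy dimension, and what the best bound is for $q\ge2$ pointwise independent forms as in \cite[Section 3]{Maj}.
\end{remark}

\end{document}
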